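\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{obs}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{defn}{Definition}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Fully Dynamic Maximal Independent Set in $O(m^{0.591})$ Amortized Time against an Adaptive Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For maintaining a maximal independent set under edge insertions and deletions, the best published amortized update times are $O(m^{2/3})$ for deterministic algorithms and $\Ot(m^{5/8})$ for randomized algorithms against an adaptive adversary. We give a Las Vegas algorithm with expected amortized update time $O(m^{13/22+\eps})$ for every $\eps>0$, and in particular $O(m^{0.591})$. It works against an adaptive adversary that can read its entire memory. One fixed choice of the random bits works for all inputs, so the same bound holds for a deterministic algorithm with a polynomial-size advice string that depends only on the number of vertices.
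\end{abstract}

\section{Introduction}

A dynamic graph algorithm keeps a solution up to date while edges are inserted and deleted. For the maximal independent set (MIS) problem, the cost of doing so depends strongly on how the updates are chosen. An \emph{oblivious} adversary fixes them in advance. An \emph{adaptive} adversary may choose each update after seeing the current solution.

The dynamic problem was raised by Censor-Hillel, Haramaty and Karnin~\cite{CHK}. Assadi, Onak, Schieber and Solomon~\cite{AOSS18} solved it deterministically in $O(m^{3/4})$ amortized time, where $m$ is the number of edges. Du and Zhang~\cite{DZ} improved this to $O(m^{2/3}\sqrt{\log m})$, and Gupta and Khan~\cite{GK} independently obtained $O(m^{2/3})$. Against an oblivious adversary, the $\Ot(\sqrt m)$ bound of~\cite{DZ} was improved in~\cite{AOSS19} and then made polylogarithmic~\cite{BDHSS,CZ}. Against an adaptive adversary, Bernstein, Bhattacharya, Fischer, Kiss and Saranurak~\cite{BBFKS} showed that combinatorial algorithms need $m^{1/2-o(1)}$ time under the combinatorial Boolean matrix multiplication hypothesis. Chen, Fan and Zhang~\cite{CFZ} recently gave a randomized algorithm with $\Ot(m^{5/8})$ amortized time, against an adversary that sees the output but not the random bits.

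We improve the exponent to $13/22+\eps$, where $13/22=0.5909\ldots$, and we allow the adversary to see the random bits. As a consequence of our analysis, the algorithm can also be made deterministic at the price of non-uniformity.

Here is the idea. Let $T$ be the target update time and $h=m/T$. There are $O(h)$ vertices of degree above $T$, and they cannot afford to inform their neighbors. A vertex of low degree stays outside the MIS as long as a random sample shows that a high-degree vertex dominates it. Otherwise it joins the MIS and evicts its few high-degree neighbors there. We arrange that, on average, $O(h^2/T)$ high-degree vertices per update have to search for a new neighbor in the MIS. At a cost of $O(h)$ per search, this balances at $T=m^{3/5}$.

To go below that exponent we maintain $g$ different solutions, called copies. A copy answers its searches from a precomputed table and waits when the table is too stale. We report any copy that is not waiting. When all copies wait, fast rectangular matrix multiplication refreshes all $g$ tables for essentially the price of one. This lowers the cost of a search to about $h/\sqrt g$. The main work is to keep the copies so different from each other that an update causes no more searches in all of them together than it would in a single one.

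Several ingredients come from earlier work. Periodic rebuilding is used in~\cite{AOSS18,DZ}, and our degree split is that of~\cite{GK}. Certifying domination by samples, with reverse lists to keep the samples current and a rebuild when too many vertices rely on them, is due to~\cite{CFZ}, which is the closest work to ours. Switching between copies is a standard way to resist adaptivity~\cite{BJWY}. Matrix multiplication is used in~\cite{BBFKS} to prepare many triangles with little overlap, and in~\cite{Liu} to count neighbors in many vertex sets at once. Fixing random bits by a union bound goes back to Adleman~\cite{Adleman}.

Section~\ref{sec:alg} presents the algorithm and bounds its running time in terms of the number of misleading samples. Section~\ref{sec:tape} bounds that number. Section~\ref{sec:hard} discusses the remaining gap to $\sqrt m$, which we do not close.

\section{$O(m^{13/22+\eps})$ algorithm}\label{sec:alg}

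Graphs are simple and undirected, and $N[U]$ denotes a set $U$ together with all its neighbors. We use the word RAM. Logarithms are binary and $\Ot$ hides powers of $\log m$. Sets, counters and adjacency lists are stored in balanced search trees. The MIS is maintained explicitly: every change to it is written out and paid for.

\begin{theorem}\label{thm:main}
Fix $\eps>0$. For a graph on $n$ vertices that is initially empty, an MIS can be maintained under edge insertions and deletions in $O(m^{13/22+\eps})$ amortized update time, where $m$ is the current number of edges, by each of the following.
\begin{enumerate}[label=(\alph*)]
\item A randomized algorithm whose output is always correct. The time bound holds in expectation against an adaptive adversary that sees the whole memory, including all random bits drawn so far.
\item A deterministic algorithm with read-only access to a string of $n^{O(1)}$ bits that depends only on $n$.
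\end{enumerate}
\end{theorem}

Precisely, the total time is $O(n+\sum_t(1+m_t)^{13/22+\eps})$, where $m_t$ is the number of edges at update $t$. In (a), both sides are taken in expectation. The theorem follows from a lemma about a bounded number of updates. Call $m$ \emph{admissible} if $m=x^{22}$, where $x$ is a power of two exceeding a sufficiently large absolute constant.

\begin{lemma}\label{lem:epoch}
Fix $\eps>0$. There is a deterministic algorithm that receives an admissible $m$, a string of $m^{O(1)}$ bits called the \emph{tape}, a graph on $2m$ vertices, and online at most $m$ updates during which the graph has at most $m$ edges. Every set it reports is an MIS of the current graph. All but a $1/m$ fraction of tapes are \emph{good}: for every such graph and every such update sequence, the algorithm handles all updates in total time $O(m^{35/22+\eps})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
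Divide the updates into epochs. An epoch that starts with $m_0$ edges lasts for $\max\{1,\lfloor m_0/2\rfloor\}$ updates. Apply Lemma~\ref{lem:epoch} with the least admissible $m\ge 2m_0+2$, so that $m=\Theta(m_0+1)$. At most $2m$ vertices have an incident edge during the epoch. We give them names in $\{1,\dots,2m\}$ as they appear, and all other vertices stay in the MIS. With a good tape the epoch costs $O(m^{35/22+\eps})$. Charge this to the previous epoch, which had $\Theta(m)$ updates, each with $1+m_t=\Theta(m)$. The first epoch costs $O(1)$.

For (b), store one good tape for each admissible $m=O(n^2)$. For (a), use a fresh random tape in each epoch, drawing its bits when they are first read. If the tape runs out or the time bound of the lemma is exceeded, finish the epoch by recomputing an MIS after every update, in time $\Ot(m^2)$. Whatever the adversary does, this happens with probability at most $1/m$.
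\end{proof}

It remains to prove Lemma~\ref{lem:epoch}. With $m=x^{22}$, we use these parameters.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$T=x^{13}$ & degree threshold & $h=x^{9}$ & equal to $m/T$\\
$g=x^{2}$ & number of copies & $K=\lfloor x^{11}/\log^2 m\rfloor$ & length of a phase\\
$\tau=x^{5}$ & eviction threshold & $A=x^{17}$ & limit on active vertices\\
$\delta=x^{8}$ & staleness limit & $s=20x^4\log m$ & length of a sample
\end{tabular}
\end{center}

\begin{defn}
A \emph{sample} is a sequence of $s$ numbers from $\{1,\dots,2h\}$. A \emph{page} is a sequence of $8T$ samples, and the tape is a sequence of $m$ pages. The tape is \emph{balanced} if no number occurs more than $8x^4s$ times on any one page.
\end{defn}

\subsection{Phases and copies}

We keep an independent set $C$, initially empty, and work in \emph{phases} of at most $K$ updates. At the start of a phase we extend $C$ greedily to an MIS, report it, and initialize everything else afresh. During the phase $C$ only loses vertices. A vertex outside $N[C]$ is \emph{active}.

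A vertex is \emph{high} if its degree exceeds $T$ at the start of the phase, and \emph{low} otherwise. Low vertices have degree at most $2T$ throughout the phase. The set $H$ of high vertices has size at most $2h$. We place them in \emph{slots} $1,\dots,2h$, leaving any other slots empty.

Copy $j\in\{1,\dots,g\}$ holds a set $P_j$ of low vertices and a set $Q_j$ of high vertices, both initially empty. The sets $C,P_j,Q_j$ will always be disjoint, and their union will be independent. A vertex is \emph{free in copy $j$} if it is outside $N[C\cup P_j]$. We track this with exact counters of neighbors in $C$ and in each $P_j$.

An update \emph{touches} its two endpoints. Before changing the edge, we will remove both endpoints from $C$ and from every $P_j$ and $Q_j$. In particular, an active vertex remains active for the rest of the phase.

A phase \emph{ends early} in two cases.
\begin{itemize}
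\item Some $P_j$ reaches size $K$. We add $P_j$ to $C$.
\item The number of active vertices reaches $A$. We check this before telling the copies about newly active vertices, and we carry out the current edge change. At least $A/2$ active vertices have degree at most $4m/A=4x^5$. Among them we greedily find an independent set of size at least $A/(8x^5+2)\ge K$, and add it to $C$.
\end{itemize}
In both cases $C$ stays independent and gains at least $K$ vertices. The next phase starts immediately and supplies the answer to the current update.

\subsection{High vertices}

The vertices of $Q_j$ are called \emph{centers}. Each center has a \emph{cluster} of at most $x$ high vertices, consisting of itself and some of its neighbors. Clusters in one copy are disjoint, and their members are \emph{assigned} to the center. A center is \emph{full} if its cluster has exactly $x$ members. For every high vertex we keep the number of adjacent full centers in each copy. To \emph{dissolve} a cluster is to remove its center from $Q_j$ and unassign all its members. Assignments end in no other way.

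The \emph{weight} $w_j(u)$ of a low vertex $u$ is the total size of the clusters of copy $j$ whose centers are adjacent to $u$.

A high vertex is \emph{pending} in copy $j$ if it is free, unassigned, and not adjacent to a full center. Such a vertex has to search for a neighbor in $Q_j$. For this purpose, split the slots into $2x$ blocks of size $\delta$. Copy $j$ stores a snapshot $\widehat Q_j$, initially empty, the symmetric difference $Q_j\triangle\widehat Q_j$, and the table
\[
Z_j[y,B]=\text{the number of neighbors of $y$ in }\widehat Q_j\cap B
\qquad(y\in H,\ B\text{ a block}).
\]
An edge change affects at most two entries per copy, and we correct them at once. A \emph{refresh} sets $\widehat Q_j=Q_j$ in all copies and recomputes the tables.

We use Coppersmith's theorem~\cite{Cop} that an $r\times r^{0.294}$ matrix and an $r^{0.294}\times r$ matrix can be multiplied in $O(r^{2+\eps})$ operations. Since the exponent is symmetric in the three dimensions~\cite{HM}, it gives the following.

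\begin{fact}\label{fact:mm}
For every $\eps>0$, the integer product of an $r\times r$ and an $r\times r^{1/4}$ zero-one matrix can be computed deterministically in time $O(r^{2+\eps})$.
\end{fact}

\begin{lemma}\label{lem:search}
If $|Q_j\triangle\widehat Q_j|<\delta$, then for any $y\in H$ we can find a neighbor of $y$ in $Q_j$, or learn that there is none, in time $\Ot(\delta)$. A refresh takes time $O(h^2m^{\eps})$.
\end{lemma}

\begin{proof}
Read the $2x$ entries $Z_j[y,\cdot]$ and test $y$ against each vertex of $Q_j\triangle\widehat Q_j$. This gives the number of neighbors of $y$ in $Q_j\cap B$ for every block $B$. If one of these numbers is positive, scan that block.

For a refresh, take each pair $(B',B)$ of blocks. Multiply their $\delta\times\delta$ adjacency matrix by the $\delta\times g$ matrix whose $j$th column indicates $Q_j\cap B$. This gives $Z_j[y,B]$ for all $y\in B'$ and all $j$. Since $g=\delta^{1/4}$, Fact~\ref{fact:mm} bounds the total time by $O(x^2\delta^{2+\eps})$.
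\end{proof}

\subsection{Low vertices}

A \emph{stay} is one uninterrupted period that a vertex spends in one set $P_j$. It is \emph{standing} until it ends. Touching a vertex ends all its stays, so we must not let a vertex have expensive stays in many copies.

\paragraph{Levels.}
Put $n_i=x^{11}/2^{i+6}$ and $\lambda_i=T/n_i$ for $i=1,\dots,L$, where $L=O(\log m)$ is defined by $n_L=32$. Every low vertex has a \emph{level} in $\{0,\dots,L\}$, which is initially $0$ and is common to all copies. Let $S_i$ be the set of low vertices of level at least $i$. We will have $|S_i|\le n_i$ for $i\ge1$. The level of a stay is the level of its vertex just before the stay begins.

A stay of level $i\ge1$ in copy $j$ \emph{hides} $\lambda_i$ neighbors of its vertex, all in $S_i\cup H$, for as long as it stands. A vertex of $S_i\cup H$ is \emph{$(j,i)$-visible} if no standing stay of level $i$ in copy $j$ hides it. For every $u\in S_i$ we maintain the list $\Lambda_{j,i}(u)$ of its $(j,i)$-visible neighbors.

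\begin{defn}
Let $u$ be a low vertex of level $i$ that is free in copy $j$. It is a \emph{candidate} in copy $j$ if $i=0$ or $|\Lambda_{j,i}(u)|\ge\lambda_i$. Otherwise it is \emph{sparse} in copy $j$.
\end{defn}

Only candidates enter $P_j$. Sparse vertices are dealt with when the output is produced. No vertex of level $L$ is a candidate, because $\lambda_L>n_L+2h$.

\paragraph{Subscriptions.}
Each copy works in \emph{rounds}. At the start of a round, copy $j$ takes the next unused page of the tape and sets $R_j=\emptyset$. A candidate $u$ \emph{subscribes} by taking the next unused sample of that page and joining $R_j$. It keeps the subscription until we cancel it, and it remains in $R_j$ until the round ends.

An entry of $u$'s sample is a \emph{hit} if the vertex in that slot is assigned to a center adjacent to $u$. Thus exactly $w_j(u)$ slots would give a hit, and one hit proves that $u$ has a neighbor in $Q_j$. We maintain the number of hits of every subscription. To do so, each slot keeps a list of the subscriptions in which it occurs.

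A stay may \emph{claim} vertices of $R_j$ when it begins. A claimed vertex is marked as such until the round ends, even if the stay ends sooner. Each stay also receives a \emph{debt}, which measures the harm of ending it.

Algorithm~\ref{alg:insert} begins a stay and Algorithm~\ref{alg:close} closes a round. The argument $w$ of \textsc{Insert} will always be at most $\tau$, so every debt is at most $2$.

\begin{algorithm}[ht]
\caption{\textsc{Insert}$(u,j,w)$, where $u$ is a candidate of level $i$ in copy $j$}\label{alg:insert}
\begin{algorithmic}[1]
\State Dissolve all clusters of copy $j$ whose centers are adjacent to $u$.
\State Add $u$ to $P_j$, beginning a stay $\sigma$ of level $i$.
\State Let $\sigma$ claim $h$ unclaimed vertices of $R_j\cap N[u]$, or all of them if there are fewer.
\State $\mathrm{debt}(\sigma)\gets(\text{number of claims of }\sigma)/h+w/\tau$.
\If{$i=0$}
  \State If the debts of all stays of $u$ in this phase sum to at least $1$, raise $u$ to level $1$.
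\Else
  \State Let $\sigma$ hide $\lambda_i$ vertices of $\Lambda_{j,i}(u)$, and raise $u$ to level $i+1$.
  \If{$|S_{i+1}|=n_{i+1}$} \Comment{a \emph{reset} at level $i$}
    \State End all stays of level at least $i$ in all copies.
    \State Lower all vertices of $S_{i+1}$ to level $i$.
  \EndIf
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Close}$(j)$}\label{alg:close}
\begin{algorithmic}[1]
\State $X\gets$ the unclaimed vertices of $R_j$ that have level $0$ and degree less than $h$.
\If{fewer than $T$ vertices of $R_j$ are claimed and $|X|\ge T$} \Comment{a \emph{flush}}
  \State End every standing stay of copy $j$ that began in this round and made $h$ claims.
  \While{some $u\in X$ is unclaimed}
    \State \textsc{Insert}$(u,j,0)$.
  \EndWhile
\EndIf
\State Cancel all subscriptions of copy $j$ and start a new round.
\end{algorithmic}
\end{algorithm}

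\subsection{Handling an update}

First we treat each of the two endpoints as follows. Remove it from $C$, end all its stays, and dissolve its cluster in every copy where it is a center. If it is low and has level $0$, raise it to level $1$. Then we change the edge. This order gives the next observation, which we use repeatedly.

\begin{obs}\label{obs:static}
The edges incident to a vertex do not change while it belongs to $C$, to some $P_j$ or to some $Q_j$, or while it has level $0$.
\end{obs}

Next we repeatedly apply the first applicable rule below. All ties, here and in the two procedures, are broken by the smallest index.
\begin{enumerate}[label=(R\arabic*)]
\item \textbf{Test.} A candidate $u$ in a copy $j$ has a subscription with no hit. Cancel the subscription and compute $w_j(u)$ by scanning $Q_j$. If $w_j(u)\le\tau$, call \textsc{Insert}$(u,j,w_j(u))$. Otherwise the test is a \emph{failure}, and nothing more is done.
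\item \textbf{Subscribe.} A candidate in a copy $j$ has no subscription there. It subscribes. If this uses the last sample of the page, call \textsc{Close}$(j)$.
\item \textbf{Assign.} A vertex $y$ is pending in a copy $j$ with $|Q_j\triangle\widehat Q_j|<\delta$. Search for a neighbor of $y$ in $Q_j$. If one is found, it is not full, and we assign $y$ to it. Otherwise add $y$ to $Q_j$ with cluster $\{y\}$.
\item \textbf{Refresh.} Every copy has a pending vertex. Perform a refresh.
\end{enumerate}

When no rule applies, some copy $j$ has no pending vertex. Start with $Y=\emptyset$ and go through the sparse vertices of that copy in order of non-increasing level. Add a vertex $u$ of level $i$ to $Y$ if $\Lambda_{j,i}(u)$ contains no vertex of $Q_j\cup Y$. Report
\[
\mathcal M=C\cup P_j\cup Q_j\cup Y.
\]

\begin{lemma}\label{lem:correct}
Every call of \textsc{Insert} is made on a candidate, and every reported set is an MIS.
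\end{lemma}

\begin{proof}
For the first statement only the calls in a flush need checking. Let $u\in X$ be still unclaimed. It has level $0$, and it was free when it joined $R_j$. Since then its edges have not changed and $C$ has not grown. Suppose that some $v\in N[u]$ is now in $P_j$. The stay of $v$ began after $u$ joined $R_j$. If it began before the flush, it made fewer than $h$ claims, since it still stands. If it began during the flush, then $|N[v]|\le h$. In both cases it claimed all unclaimed vertices of $R_j\cap N[v]$, including $u$. This contradiction shows that $u$ is free, and hence a candidate.

A vertex enters $P_j$ only when it is free and its neighbors have left $Q_j$. A vertex enters $Q_j$ only when it is free and has no neighbor there. By Observation~\ref{obs:static}, $C\cup P_j\cup Q_j$ therefore stays independent, and cluster members stay adjacent to their centers.

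A vertex hidden in copy $j$ has a neighbor in $P_j$, so it is not free there. When a sparse vertex $u$ of level $i$ is processed, all vertices of $Q_j\cup Y$ are free and lie in $S_i\cup H$. They are thus $(j,i)$-visible, and $u$ is added exactly when it has no neighbor among them. So $\mathcal M$ is independent and $N[\mathcal M]$ contains all sparse vertices.

Vertices that are not free lie in $N[C\cup P_j]$. A free high vertex is not pending, so it lies in $N[Q_j]$. Every candidate has a subscription with a hit, because (R1) and (R2) do not apply, so it also lies in $N[Q_j]$. Hence $\mathcal M$ is maximal.
\end{proof}

\subsection{Running time of a phase}

All bounds in this subsection are totals over the $g$ copies, and they hold for every initial segment of a phase. Terms $o(\cdot)$ refer to $x\to\infty$.

Call a claim \emph{valid} if its stay has not been ended by a flush. Call a round \emph{productive} if at least $T$ valid claims were made in it. A flush ends only stays that began earlier in its own round. A completed flush thus makes at least $|X|\ge T$ valid claims, and its round is productive.

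The next lemma is the heart of the analysis. It shows that the total debt exceeds the length $K$ of a phase by only a polylogarithmic factor, and not by a factor of $g$.

\begin{lemma}\label{lem:debt}
In a phase, $|S_i|\le n_i$ holds for every $i\ge1$. There are at most $n_1$ stays of positive level, and the total debt of all stays is at most $n_1$. There are $O(x^7)$ productive rounds and $O(x^7)$ flushes.
\end{lemma}

\begin{proof}
Resets ensure that $|S_i|\le n_i$ for $i\ge2$. Consider any initial segment of the phase during which $|S_1|\le n_1$. We prove the stated bounds for this segment, together with $|S_1|\le n_1/2$. This suffices, since $S_1$ grows by one vertex at a time.

Let $I$ be the number of stays of positive level. Let $\Psi$ be the total debt of all stays, and let $D$ be the total debt of the stays ended by touches or resets.

\emph{Standing stays.} The standing stays of level $i\ge1$ in one copy hide disjoint subsets of $S_i\cup H$. Their number over all copies is therefore at most
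\begin{equation}\label{eq:standing}
\frac{g(n_i+2h)}{\lambda_i}=\frac{n_i(n_i+2h)}{x^{11}}\le\frac{n_i}{64}.
\end{equation}

Two standing stays of one copy cannot have claimed the same vertex. Within a round this is prevented by the marks. In a later round the vertex cannot join $R_j$ while the earlier stay stands, because it is not free. All claimed vertices are active, so the standing stays hold at most $gA$ claims.

Similarly, a center evicted by a stay is not free in that copy while the stay stands. The standing stays of one copy have thus evicted distinct centers, whose clusters had total size at most $2hx$. The total debt of the standing stays is at most
\begin{equation}\label{eq:standingdebt}
\frac{gA}{h}+\frac{2ghx}{\tau}=x^{10}+2x^7=o(n_1).
\end{equation}

\emph{Resets.} By~\eqref{eq:standing}, a reset at level $i$ ends at most $n_i/32=n_{i+1}/16$ stays. Since $S_{i+1}$ was last empty, $n_{i+1}$ stays of level $i$ have begun. Charge the reset to them. No stay is charged twice, so resets end at most $I/16$ stays in total.

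\emph{Touches.} While a vertex has a standing stay of level $i\ge1$, its own level exceeds $i$. Indeed, a reset that lowers it to level $i$ or below also ends that stay. A vertex therefore has at most one standing stay of each positive level. Its stays of level $0$ have total debt less than $3$, since the total was less than $1$ before the last of them began. There are at most $2K$ touches and $KL=o(n_1)$, so
\begin{equation}\label{eq:D}
D\le 2K(2L+3)+2\cdot\frac{I}{16}=\frac I8+o(n_1).
\end{equation}

\emph{Flushes.} A valid claim belongs to a standing stay or to a stay counted in $D$. There are thus at most $gA+hD$ valid claims, and at most
\begin{equation}\label{eq:rounds}
(gA+hD)/T
\end{equation}
productive rounds. The number of flushes exceeds this by at most one, allowing for an unfinished flush. A flush ends fewer than $T/h$ stays, because each of them made $h$ claims and fewer than $T$ claims had been made in the round. Altogether, flushes end at most $gA/h+D+T/h=D+o(n_1)$ stays.

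\emph{Combining the bounds.} Every stay is standing or was ended by a touch, a reset or a flush. By~\eqref{eq:standing} and~\eqref{eq:D},
\[
I\le\frac{n_1}{32}+2KL+\frac I{16}+D+o(n_1)\le\frac{n_1}{32}+\frac{3I}{16}+o(n_1).
\]
Hence $I\le n_1/26+o(n_1)$ and $D\le n_1/208+o(n_1)$. Every debt is at most $2$, so~\eqref{eq:standingdebt} gives $\Psi\le 3D+o(n_1)$. A vertex leaves level $0$ only when it is touched or its debts sum to at least $1$. Therefore $|S_1|\le 2K+\Psi\le n_1/2$ for large $x$. Finally, \eqref{eq:rounds} is $O(x^7)$ because $D\le n_1\le x^{11}$.
\end{proof}

\begin{lemma}\label{lem:count}
A phase with $f$ failures has at most $T$ stays and $O(x^7+f/T)$ rounds. It creates $O(x^{16})$ assignments and performs $O(x^6)$ refreshes. Each vertex has at most one stay of level $0$ in each copy.
\end{lemma}

\begin{proof}
A stay of level $0$ is ended only by a touch or a flush, and in the second case its debt is at least $1$. Either way, its vertex has positive level for the rest of the phase. This proves the last statement. It also shows that the vertices still at level $0$ have only standing stays, of which there are at most $gK$. The number of stays is thus at most $gK+gn_1+n_1\le T$.

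Consider a closed round that is not productive. It had no flush, so all its claims are valid. Hence fewer than $T$ vertices were claimed, and $|X|<T$. Every other vertex of $R_j$ lies in $S_1$ or has degree at least $h$. Therefore
\[
|R_j|\le T+T+n_1+2m/h\le 5T.
\]
The round had $8T$ subscriptions. A vertex subscribes again in the same round only after a test, so there were at least $3T$ tests. At most $T$ of them began a stay, and at least $2T$ were failures. There are therefore at most $f/(2T)$ such rounds. In addition there are $O(x^7)$ productive rounds and at most $g$ unfinished ones.

Calls of \textsc{Insert} from (R1) destroy at most $\tau n_1\le x^{16}$ assignments, by the bound on the total debt. A flush creates no assignment, so it destroys at most $2h$, and all flushes destroy $O(x^{16})$. Touches destroy at most $2Kgx\le 2x^{14}$. At most $2gh$ assignments exist at any time. Thus $O(x^{16})$ are created.

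At a refresh, (R3) does not apply although every copy has a pending vertex. So each of the $g$ sets $Q_j$ has changed at least $\delta$ times since its snapshot was taken. Each such change creates or destroys an assignment. Hence there are $O(x^{16}/(g\delta))=O(x^6)$ refreshes.
\end{proof}

\begin{lemma}\label{lem:phase}
If the tape is balanced, a phase with $f$ failures takes time $O(x^{24}m^{\eps})+\Ot(fh)$.
\end{lemma}

\begin{proof}
We keep, for each of (R1)--(R3), the set of places where it applies. These sets are updated whenever a counter, a list, a level, an assignment or a subscription changes; for (R3) we keep the pending vertices of each copy. This bookkeeping is covered by the costs below, which follow from Lemmas~\ref{lem:debt} and~\ref{lem:count}.

\emph{The set $C$.} Starting and ending the phase costs $\Ot(m)$. Each vertex leaves $C$ at most once, and still has its initial degree then, so the counters for $C$ cost $\Ot(m)$. Telling the copies about active vertices costs $\Ot(gA)=\Ot(x^{19})$.

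\emph{The sets $P_j$.} Beginning or ending a stay requires a scan of the neighbors of its vertex. By Observation~\ref{obs:static} and the last statement of Lemma~\ref{lem:count}, stays of level $0$ cost $\Ot(gm)=\Ot(x^{24})$. The others cost $\Ot(n_1T)=\Ot(x^{24})$.

\emph{The lists.} Adding a vertex to $S_i$ costs $\Ot(g(n_i+h))=\Ot(T)$, and levels are raised at most $2n_1$ times. Hiding $\lambda_i$ vertices in one copy, or making them visible again, costs $\Ot(\lambda_in_i)=\Ot(T)$. This happens at most twice for each stay of positive level. Lowering vertices and discarding lists at a reset is charged to the earlier raises and list insertions. An edge change costs $\Ot(g)$, including the corrections to the tables $Z_j$. The total is $\Ot(x^{24})$.

\emph{Tests and rounds.} There are at most $T+f$ tests, and each scans $Q_j$ in time $\Ot(h)$. This costs $\Ot(x^{22}+fh)$. Reading a page, creating and cancelling its subscriptions, and computing $X$ costs $\Ot(Ts)$ per round. The total for rounds is $\Ot(x^{24}+fs)$, and $s\le h$.

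\emph{Assignments.} The search before an assignment costs $\Ot(x^8)$ by Lemma~\ref{lem:search}. Creating or destroying an assignment affects at most $8x^4s=\Ot(x^8)$ sample entries, because the tape is balanced. A center informs all high vertices when it becomes full and when its full cluster is dissolved. This costs $\Ot(h)$, which is $\Ot(x^8)$ for each of its $x$ assignments. An edge change itself alters no hit and no count of full centers, since neither endpoint is a center at that time. The total is $\Ot(x^{16}\cdot x^8)=\Ot(x^{24})$.

\emph{Refreshes.} By Lemma~\ref{lem:search}, these cost $O(x^6h^2m^{\eps})=O(x^{24}m^{\eps})$.

\emph{Output.} Computing $Y$ costs $\Ot(\sum_i n_i\lambda_i)=\Ot(T)$. The set $\mathcal M\setminus C$ has at most $K+2h+n_1\le T$ vertices, so we can erase and rewrite it after every update, even when the reported copy changes. The total is $\Ot(KT)=\Ot(x^{24})$.
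\end{proof}

\section{One tape for all inputs}\label{sec:tape}

So far we have assumed nothing about the tape except balance. An adversary who knows the tape may be able to cause failures. We show that it cannot cause many, because an execution has a short description.

\begin{lemma}\label{lem:phases}
During the at most $m$ updates there are at most $5m/K+1=\Ot(x^{11})$ phases.
\end{lemma}

\begin{proof}
At most $m/K$ phases last for $K$ updates. The set $C$ has at most $2m$ vertices and loses at most two per update, so it gains at most $4m$ in total. A phase that ends early adds at least $K$ of them. Only the last phase can be of neither kind.
\end{proof}

\begin{lemma}\label{lem:fail}
Let $F=x^{25}$. With probability at least $1-m^{-F}$, a uniformly random tape has the following property: on every initial graph and every update sequence, the algorithm has fewer than $F$ failures and does not run out of pages.
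\end{lemma}

\begin{proof}
Stop an execution at its $F$th failure, if it has one. By Lemmas~\ref{lem:count} and~\ref{lem:phases}, the stopped execution has $\Ot(x^{18})<m$ rounds, so it does not run out of pages. It has $\Ot(x^{24})\le F$ stays, and hence at most $2F$ tests. It applies the rules $\Ot(x^{31})<m^2$ times.

Number the rule applications consecutively. The \emph{transcript} of the stopped execution lists the number, the copy and the vertex of every test. There are fewer than $m^4$ possibilities for each test, so there are at most $m^{8F}$ transcripts. An \emph{input} consists of an initial graph and an update sequence. There are at most $(2m^2)^{2m}\le m^{F}$ inputs.

The input and the transcript determine the stopped execution, apart from the contents of the samples, the reverse lists and the hit counts. Indeed, the contents of the samples are used only to decide whether and where (R1) applies. This rule has the highest priority, and the transcript records each of its applications. Every other decision can be replayed without reading a sample. This includes whether a test fails and which position of the tape belongs to each subscription.

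Fix an input and a transcript whose replay has $F$ failures. For a failure of a vertex $u$ in copy $j$, the replay specifies the position of a sample on the tape. It also specifies the $w_j(u)>\tau$ slots that would give a hit at that moment. A tape can produce this transcript on this input only if the sample avoids all those slots. This has probability at most
\[
\Bigl(1-\frac{\tau}{2h}\Bigr)^{s}\le\exp\Bigl(-\frac{s}{2x^4}\Bigr)\le m^{-10}.
\]
A test cancels its subscription, so different failures concern different samples. The positions and slot sets are fixed by the input and the transcript, and the $F$ events are therefore independent. A union bound over all inputs and transcripts shows that some execution reaches $F$ failures with probability at most $m^{F}\cdot m^{8F}\cdot m^{-10F}=m^{-F}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:epoch}]
Correctness is Lemma~\ref{lem:correct}. On a random page, a given number occurs $8Ts/(2h)=4x^4s$ times in expectation. By the Chernoff bound, a random tape is unbalanced with probability at most $2hm\exp(-4x^4s/3)$. Hence, with probability at least $1-1/m$, it is balanced and has the property in Lemma~\ref{lem:fail}.

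For such a tape, apply Lemma~\ref{lem:phase} with $\eps/2$ in place of $\eps$ and sum over the phases. By Lemma~\ref{lem:phases}, the total time on every input is
\[
\Ot(x^{11})\cdot O(x^{24}m^{\eps/2})+\Ot(Fh)=O(x^{35}m^{\eps})=O(m^{35/22+\eps}).\qedhere
\]
\end{proof}

\section{Discussion on Hardness}\label{sec:hard}

\subsection{Can the update time be $m^{1/2+o(1)}$?}

This is the natural target, since $O(\sqrt m)$ is achievable when edges are only inserted~\cite{GK}. We neither reach it nor rule it out. The $m^{1/2-o(1)}$ lower bound of~\cite{BBFKS} concerns combinatorial algorithms, so it does not formally cover ours, which uses Fact~\ref{fact:mm}.

Our exponent comes from two constraints, stated here up to factors $m^{\eps}$. An update causes about $h^2/T$ searches, each of cost $h/\sqrt g$, so we need $h^3\le T^2\sqrt g$. Each copy may spend $m$ time per phase, so a phase must last for $gh$ updates. The set $S_1$ can then hold $gh$ touched vertices, and adding one vertex to it in all copies costs $g^2h$. So we also need $g^2h\le T$. With $h=m/T$, these constraints give $T\ge m^{13/22}$. This describes the limit of our analysis and is not a lower bound for the problem. Faster matrix multiplication alone would not move it, because the products we use already take almost linear time in the size of their inputs.

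\subsection{Is the tape necessary?}

The algorithm in Theorem~\ref{thm:main}(b) is non-uniform. Almost every tape is good, but we do not know how to construct or recognize one efficiently. The tape has a single purpose: it lets a vertex of weight above $\tau$ find a neighbor in $Q_j$ by inspecting $\Ot(h/\tau)$ slots. An efficient deterministic construction of balanced tapes with the property in Lemma~\ref{lem:fail} would give the same update time with neither randomness nor advice.

\end{document}
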